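\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\sD{\mathcal{D}}
\def\sQ{\mathcal{Q}}
\def\fp{\mathfrak{p}}
\def\ord{{\rm ord}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\la}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Partition numbers modulo $5$, $7$ and $13$]{Computing partition numbers modulo $5$, $7$ and $13$ in subexponential time}
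\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be $5$, $7$ or $13$. We show that the partition number $p(n)$ can be computed modulo $\ell$ in probabilistic time $\exp(O(\sqrt{\log n\log\log n}))$ whenever $1-24n$ is a quadratic nonresidue modulo $\ell$. For the smallest parts function the same holds for every $n$. On a quantum computer the time is polynomial in $\log n$. The proof writes these residues as a class number times an $\ell$-adic dilogarithm regulator, and evaluates the regulator with a fast version of Tate's computation of $K_2(\Q)$.
\end{abstract}

\maketitle

\section{Introduction}

Several exact formulas are known for the partition function $p(n)$. The oldest is the series of Rademacher \cite{Rad}, which Ahlgren and Andersen \cite{AA1} recovered from a mock modular form of weight $5/2$ with shadow $\eta^{-1}$. Bruinier and Ono \cite{BO} wrote $p(n)$ as a finite sum over CM points of discriminant $1-24n$. Formulas of both kinds were found in \cite{AA2} for Andrews' function $\spt(n)$, which counts the smallest parts in the partitions of $n$ and which is attached to a mock modular form of weight $3/2$.

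Each of these formulas requires about $n^{1/2}$ terms. Johansson \cite{Joh} showed that $p(n)$ can be computed in time $n^{1/2+o(1)}$, and this is optimal because $p(n)$ has about $n^{1/2}$ digits. In arithmetic questions, however, one wants only the residue of $p(n)$ to a small modulus. For holomorphic forms of integral weight on the full modular group, a coefficient of prime index $n$ can be found in time polynomial in $\log n$ \cite{EC}, but that method does not reach the coefficients of squarefree index in half-integral weight. Outside the progressions on which $p(n)$ satisfies a congruence, the fastest method in the literature for a single residue is, as far as we know, to compute the whole integer.

Here we show that for three primes the cost can be brought below every power of $n$. Throughout the paper, $\ell$ denotes one of $5$, $7$, $13$, and
\[
D:=24n-1,\qquad K:=\Q(\sqrt{-D}).
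\]

\begin{theorem}\label{thm:main}
There is a probabilistic algorithm which, given $n\geq 3$, computes $\spt(n)\bmod \ell$, and also $p(n)\bmod\ell$ if $\leg{-D}{\ell}=-1$, in time
\[
\exp\left(O\left(\sqrt{\log n\log\log n}\right)\right).
\]
There is a quantum algorithm which does the same in time polynomial in $\log n$. Each is correct with probability at least $2/3$.
\end{theorem}

For the partition function the theorem covers the progressions
\[
n\equiv1,2\pmod 5,\qquad n\equiv 1,3,4\pmod 7,\qquad n\equiv 2,3,5,7,9,10\pmod{13}.
\]
With Ramanujan's congruence, it gives $p(n)\bmod 5$ for three fifths of all $n$.

Theorem~\ref{thm:main} comes from the following reduction.

\begin{theorem}\label{thm:reduction}
Given $n$, the class number $h$ of $K$, and an oracle which factors integers of $O(\log n)$ digits, the residues in Theorem~\ref{thm:main} can be computed deterministically in time polynomial in $\log n$.
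\end{theorem}

Under the generalized Riemann hypothesis, $h$ can be found in subexponential time by the algorithm of Hafner and McCurley \cite{HM}. We modify that algorithm so that it needs only the theorem, from the recent preprint \cite{QRH}, that Dirichlet $L$-functions have no zeros with real part greater than $7/8$. This is the only use of \cite{QRH}, and any fixed zero-free half-plane would serve. Theorems~\ref{thm:reduction}, \ref{thm:formula} and \ref{thm:tate} do not depend on it.

The reduction has two ingredients. To state the first we need Coleman's $\ell$-adic dilogarithm
\[
\sD(z):=\Li_2(z)+\tfrac12\log z\,\log(1-z).
\]
There is a unique $\Q$-linear map $R:\bigwedge^2(\overline\Q^\times\otimes\Q)\to\Q_\ell$ such that $R(x\wedge(1-x))$ is the average of $\sD$ over the conjugates of $x$ (see the next section). We have $R(2\wedge 3)=\sD(-2)\neq0$. Set $\alpha:=(1+\sqrt{-D})/2$. For $d=2,3$, let $\fp_d$ be the prime $(d,\alpha)$ of $K$ and let $\pi_d$ generate $\fp_d^h$. Define
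\begin{equation}\label{eq:rho}
\rho(D):=\frac{R\left(\pi_2/\overline\pi_2\wedge\pi_3/\overline\pi_3\right)}{h^2\,R(2\wedge3)},
\end{equation}
and let $H(D)$ be the Hurwitz class number.

\begin{theorem}\label{thm:formula}
If $\ell\nmid D$, then $H(D)\rho(D)\in\Z_\ell$ and
\[
\spt(n)\equiv\leg{-D}{\ell}H(D)\rho(D)\pmod\ell.
\]
If $\leg{-D}\ell=-1$, then
\[
D\,p(n)\equiv 12\,H(D)\rho(D)\pmod \ell.
\]
\end{theorem}

When $\ell\mid D$ we have $\spt(n)\equiv0\pmod\ell$ by a theorem of Andrews \cite{And}.

\begin{example}
Let $n=1$, so that $H(D)=3$, $(\alpha)=\fp_2\fp_3$ and $(1+\alpha)=\overline\fp_2^{\,3}$. From \eqref{eq:transfer} below we find that
\[
H(23)\rho(23)=3+2\,\frac{\sD(-\alpha)+\sD(-\overline\alpha)}{\sD(-2)}.
\]
For $\ell=5,7,13$, Lemma~\ref{lem:besser} shows that the numerator of the fraction is $\ell^2$ times a number congruent to $4,2,8$, and that the denominator is $\ell^2$ times a number congruent to $3,6,5$. So $H(23)\rho(23)\equiv-1,-1,1\pmod\ell$. These are the three values of $\leg{-23}\ell$, in agreement with $\spt(1)=1$.
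\end{example}

The numbers $\pi_d$ have about $n^{1/2}$ digits, and $R$ is defined only implicitly, so Theorem~\ref{thm:formula} does not by itself give a fast algorithm. The second ingredient is a way to evaluate $R$. Tate's computation of $K_2(\Q)$ (see \cite[\S11]{Mil}) shows that each $a\wedge b$ with $a,b\in\Q^\times$ is a rational combination of elements $x\wedge(1-x)$. Dan-Cohen and Wewers \cite{DW} turned this into an algorithm for expressing such regulators through dilogarithms. Tate's argument descends through the primes one at a time, and we need a much faster descent.

\begin{theorem}\label{thm:tate}
Given positive integers $a$, $b$ and an oracle which factors integers up to $\max(a,b)$, one can compute deterministically, in time polynomial in $\log(2ab)$, rational numbers $c_i$ and $x_i\neq0,1$ such that
\[
a\wedge b=\sum_i c_i\cdot x_i\wedge(1-x_i)\qquad\text{in }\ {\textstyle\bigwedge^2}(\Q^\times\otimes\Q).
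\]
\end{theorem}

The closest earlier results to Theorem~\ref{thm:formula} are the Hecke-type congruences of Atkin \cite{Atk} for $p(n)$ and of Garvan \cite{Gar} for $\spt(n)$. Garvan's eigenvalues are those of an Eisenstein series, which suggests that class numbers are involved. These congruences relate the values at $D$ and $Dm^2$, but give no information about squarefree $D$. Supersingular reduction of the CM formulas has been used to study congruences by Ono \cite{Ono} and Singh \cite{Sin}.

\begin{remark}
Some dependence on factoring is to be expected. If $D=23p_1^2p_2^2$ with distinct primes $p_1,p_2>23$, then Theorem~\ref{thm:formula} gives $\spt(n)\equiv\pm\prod_i\big(p_i+1-\big(\frac{-23}{p_i}\big)\big)\pmod\ell$.
\end{remark}

\begin{remark}
The method gives nothing for $p(n)$ when $\leg{-D}\ell=1$, and nothing for the parity of $p(n)$. The restriction on $\ell$ comes from Lemmas~\ref{lem:ss} and \ref{lem:span}.
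\end{remark}

Section~\ref{sec:dilog} collects the facts which we need about the dilogarithm. In Section~\ref{sec:traces} we compute the CM traces of a dilogarithm on $X_0(6)$ and prove Theorem~\ref{thm:formula}. Theorems~\ref{thm:tate}, \ref{thm:reduction} and \ref{thm:main} are then proved in that order.

\section{The $\ell$-adic dilogarithm}\label{sec:dilog}

Fix embeddings of $\overline\Q$ in $\C$ and in $\C_\ell$. Let $W\subset\C_\ell$ be the ring of Witt vectors of $\overline\F_\ell$, with Frobenius automorphism $\sigma$. We take $\log\ell=0$ and write $\Li_1(z):=-\log(1-z)$. The following properties are due to Coleman \cite[\S6]{Col}.
\begin{enumerate}[(i)]
\item The function $\sD$ on $\C_\ell\setminus\{0,1\}$ commutes with continuous automorphisms. It satisfies the five-term relation, and $\sD(1-z)=\sD(1/z)=-\sD(z)$.
\item For $|z|<1$ we have $\Li_2(z)=\sum_{k\geq1} z^k/k^2$. On each residue disc other than those of $0$, $1$, $\infty$, the function $\sD$ is given by its Taylor series, and
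\begin{equation}\label{eq:Dprime}
\sD'(z)=-\frac12\left(\frac{\log z}{1-z}+\frac{\log(1-z)}{z}\right).
\end{equation}
\item For $j=1,2$, the function $\Li_j(z)-\ell^{-j}\Li_j(z^\ell)$ is rigid analytic on $|z-1|=1$.
\end{enumerate}
Let $G_k(u):=(u\frac d{du})^k\frac1{1-u}$. For $|z-1|=1$ we have
\begin{equation}\label{eq:depleted}
\Li_j(z)-\ell^{-j}\Li_j(z^\ell)=\sum_{a=1}^{\ell-1}\frac{z^a}{a^j}\sum_{k\geq0}\binom{-j}{k}\left(\frac \ell a\right)^kG_k(z^\ell).
\end{equation}
Indeed, the two sides have the same expansion on $|z|<1$, and both are rigid analytic.

We write the group $\C^\times\otimes\Q$ additively, and denote the image of $x$ by $\la x$, or just by $x$ inside a wedge product. Set $\partial[x]:=x\wedge(1-x)$, and extend $\partial$ and $\sD$ linearly to formal sums of symbols $[x]$.

\begin{lemma}\label{lem:R}
There is a unique $\Q$-linear map $R:\bigwedge^2(\overline\Q^\times\otimes\Q)\to\Q_\ell$ such that $R(\partial[x])$ is the average of $\sD$ over the conjugates of $x$. It is Galois invariant.
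\end{lemma}

\begin{proof}
The facts from $K$-theory used here can be found in \cite{Wei}. Let $F/\Q$ be a finite Galois extension. Since $K_2(F)$ is a torsion group, the elements $\partial[x]$ with $x\in F$ span $\bigwedge^2(F^\times\otimes\Q)$. This gives uniqueness.

Suppose that $\xi$ is a formal sum over $F$ with $\partial\xi=0$. Modulo five-term relations, $\xi$ is an element of the rational Bloch group of $F$, which is $K_3(F)\otimes\Q$ by Suslin's theorem. The Galois invariants of this space are $K_3(\Q)\otimes\Q=0$. So the sum of the conjugates of $\xi$ is a combination of five-term relations, and is killed by $\sD$. Hence $R$ is well defined. The remaining claims follow from (i) and the definition.
\end{proof}

For $z\in W^\times$ define elements of $\overline\F_\ell$ by
\[
\delta z:=\frac{z^\sigma-z^\ell}{\ell}\bmod\ell,\qquad \lambda(z):=\frac{\delta z}{z^\ell}=\frac1\ell\log\frac{z^\sigma}{z^\ell}\bmod \ell.
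\]
Then $\lambda$ is a homomorphism which kills roots of unity. Let $\li_j(z):=\sum_{a=1}^{\ell-1}z^a/a^j$. The next lemma is a variant of a computation of Besser \cite{Bes}.

\begin{lemma}\label{lem:besser}
If $z$ and $1-z$ are units of $W$, then $\sD(z)\in\ell^2W$ and
\[
\ell^{-2}\,\sD(z)^\sigma\equiv-\frac{\li_2(z)+\frac12\li_1(z)\lambda(z)}{(1-z)^\ell}\pmod\ell.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in W$ be the root of unity congruent to $z$. The numbers $\Li_j(\zeta)$ and $\Li_j(\zeta^\ell)$ are conjugate under $\sigma$, so they have the same valuation. The right side of \eqref{eq:depleted} is integral, and it follows that
\[
\Li_j(\zeta^\ell)\in\ell^jW,\qquad \ell^{-j}\Li_j(\zeta^\ell)\equiv-\li_j(z)/(1-z)^\ell\pmod\ell.
\]
We have $\sD(\zeta^\ell)=\Li_2(\zeta^\ell)$ and $\sD'(\zeta^\ell)=\Li_1(\zeta^\ell)/2\zeta^\ell$. When \eqref{eq:Dprime} is differentiated, the terms without a logarithm cancel, so $\sD''(\zeta^\ell)\in\ell W$. All higher derivatives at $\zeta^\ell$ lie in $W$. Since $z^\sigma\equiv\zeta^\ell+\ell\,\delta z\pmod{\ell^2}$ and $\ell^k/k!\in\ell^3W$ for $k\geq3$, the lemma follows from the Taylor expansion of $\sD(z^\sigma)$ at $\zeta^\ell$.
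\end{proof}

For $\ell=5,7,13$, the triple $(\li_1(3),\li_2(3),\lambda(3))$ is $(3,3,4)$, $(0,2,1)$, $(8,9,5)$ modulo $\ell$. Since $\partial[3]=-\,2\wedge3$, we obtain
\begin{equation}\label{eq:r}
r:=\ell^{-2}R(2\wedge3)\equiv 3,\ 6,\ 5\pmod\ell
\end{equation}
respectively. In particular $r\in\Z_\ell^\times$.

We also need to compute $\sD$ to high precision (see \cite{BdJ} for a general algorithm).

\begin{lemma}\label{lem:evaluate}
Suppose that $\ell\nmid D$ and that $x\in K\setminus\{0,1\}$. Then $\sD(x)$ can be computed modulo $\ell^N$ in time polynomial in $N$ and in the number of digits of $D$ and $x$.
\end{lemma}

\begin{proof}
The number $x$ lies in the unramified quadratic extension of $\Q_\ell$. If it reduces to $0$, $1$ or $\infty$, then by (i) we may suppose that $|x|<1$, and we use the power series. Otherwise let $\zeta$ be the root of unity congruent to $x$. Then $\zeta^{\ell^2}=\zeta$, so \eqref{eq:depleted} at $\zeta$ and at $\zeta^\ell$ gives two linear equations which determine $\Li_2(\zeta)$. We then sum the Taylor series at $\zeta$ given by \eqref{eq:Dprime}. In each series the valuations of the terms grow linearly, so $O(N)$ terms suffice.
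\end{proof}

\section{Traces of dilogarithms and proof of Theorem~\ref{thm:formula}}\label{sec:traces}

By \cite{AA2}, $\spt(n)$ is the CM trace of a nearly holomorphic function on $X_0(6)$. We construct a dilogarithm on the same curve whose traces can be evaluated exactly. We then show that, modulo $\ell$, the two functions are proportional up to terms of trace zero.

\subsection{Heegner points on $X_0(6)$}
Write $q:=e^{2\pi i\tau}$ and $\eta_d:=\eta(d\tau)$. The following formulas are classical (see, for example, \cite{Mai}). The curve $X_0(6)$ has a Hauptmodul $t$ with
\begin{equation}\label{eq:t}
t=\frac{\eta_1^5\eta_3}{\eta_2\eta_6^5},\qquad t+8=\frac{\eta_2^3\eta_3^9}{\eta_1^3\eta_6^9},\qquad t+9=\frac{\eta_2^8\eta_3^4}{\eta_1^4\eta_6^8},
\end{equation}
\begin{equation}\label{eq:j}
j(6\tau)=\frac{(t+6)^3(t^3+18t^2+84t+24)^3}{t(t+8)^3(t+9)^2}.
\end{equation}
The Atkin--Lehner involutions permute the four cusps transitively, and
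\[
t|W_2=-8\,\frac{t+9}{t+8},\qquad t|W_3=-9\,\frac{t+8}{t+9},\qquad t|W_6=\frac{72}t.
\]
We call a function $\phi$ \emph{odd} if $\phi|W_d=\mu(d)\phi$ for all $d\mid 6$. The quotient of $X_0(6)$ by $W_6$ has the coordinate
\begin{equation}\label{eq:v}
v:=\frac{(t+8)(t+9)}{t}=\left(\frac{\eta_2\eta_3}{\eta_1\eta_6}\right)^{12}=q^{-1}+12+78q+364q^2+\cdots,
\end{equation}
and $v|W_2=v^{-1}$. So the functions $f_i:=v^i-v^{-i}$ are odd.

Let $\sQ_D$ be the set of $\Gamma_0(6)$-classes of positive definite forms $Q=[a,b,c]$ of discriminant $-D$ with $6\mid a$ and $b\equiv1\pmod{12}$. Let $\tau_Q:=(-b+\sqrt{-D})/2a$, and define
\[
\Tr\phi:=\sum_{Q\in\sQ_D}\phi(\tau_Q).
\]
Let
\[
\Phi:=\frac{E_2(\tau)-2E_2(2\tau)-3E_2(3\tau)+6E_2(6\tau)}{2(\eta_1\eta_2\eta_3\eta_6)^2}=q^{-1}-10-\cdots,\quad
P:=-\left(q\frac d{dq}+\frac1{2\pi\im\tau}\right)\Phi.
\]
The function $P$ is odd. With $g:=f_1-P$, the formulas of \cite[Theorem 1.1]{BO} and \cite[Theorem 2]{AA2} are
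\begin{equation}\label{eq:known}
D\,p(n)=\Tr P,\qquad 12\spt(n)=\Tr g.
\end{equation}
(The function called $f$ in \cite{AA2} is our $f_1$, since both are odd and have principal part $q^{-1}$.)

We recall two standard facts \cite{GKZ}. First, an automorphism of $\overline\Q$ either permutes the points $\tau_Q$ of $X_0(6)$ or carries them to the points $W_6\tau_Q$. Second, the map $Q\mapsto L_Q:=\Z+\Z\tau_Q$ identifies $\sQ_D$ with the set of homothety classes of lattices in $K$ which are stable under $\alpha$. This set has $H(D)$ elements.

For $d\mid6$ the ideal $(d,\alpha)$ of $\Z[\alpha]$ is invertible, because $\alpha+\overline\alpha=1$ and $\alpha\overline\alpha=6n$. So $S_dL:=dL+\alpha L$ defines a permutation of these lattices and of their classes, and $S_6=S_2S_3=S_3S_2$. From $\alpha=a\tau_Q+\frac{1+b}2$ and $\alpha\tau_Q=\frac{1-b}2\tau_Q-c$ we see that
\begin{equation}\label{eq:Sd}
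S_dL_Q=\Z+\Z\, d\tau_Q.
\end{equation}
If $d=2$ or $3$ and $\phi$ is invariant under $\Gamma_0(6/d)$, then $\phi(\tau_Q)$ depends only on the class of the pair $(L_Q,S_{6/d}L_Q)$. Replacing $\tau_Q$ by $d\tau_Q$ applies $S_d$ to this pair. Therefore
\begin{equation}\label{eq:old}
\Tr\big(\phi(\tau)-\phi(d\tau)\big)=0.
\end{equation}

\begin{lemma}\label{lem:fi}
We have $\Tr f_2=25\Tr f_1$, $\Tr f_3=703\Tr f_1$ and $\Tr f_4=20825\Tr f_1$.
\end{lemma}

\begin{proof}
Let $d=2$ or $3$, and let $\phi=q^{-m}+O(1)$ be a modular function on $\Gamma_0(6/d)$ whose only pole is at $\infty$. Put $\phi_1:=\phi-\phi|W_{6/d}$. Then $\phi_1-\phi_1|W_d=\phi_1(\tau)-\phi_1(d\tau)$ is odd, has principal part $q^{-m}-q^{-dm}$, and has trace zero by \eqref{eq:old}. An odd weakly holomorphic function is determined by its principal part at $\infty$. So if that principal part is $\sum_{m\leq4}c_mq^{-m}$, then the trace is $(\sum c_m)\Tr f_1$. By \eqref{eq:v}, these sums for $f_2,f_3,f_4$ are $1+24$, $1+36+666$ and $1+48+1176+19600$.
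\end{proof}

\subsection{The trace of a dilogarithm}
The images of $-t/8$ under $W_1,W_6,W_2,W_3$ are
\[
x_1:=-\frac t8,\qquad x_2:=-\frac9t,\qquad x_3:=\frac{t+9}{t+8},\qquad x_4:=\frac{9(t+8)}{8(t+9)}.
\]
Let $\xi:=[x_1]+[x_2]-[x_3]-[x_4]$. Then $\Psi:=\sD(\xi)$ is an odd function on the algebraic points of $Y_0(6)$.

\begin{proposition}\label{prop:trace}
We have $\Tr\Psi=-6\,R(2\wedge3)\,H(D)\rho(D)$.
\end{proposition}

\begin{proof}
For a lattice $L=\gamma(\Z+\Z\tau)$ of covolume $V$, set $e(L):=\frac1{24}\la{V^6\gamma^{-12}\eta(\tau)^{24}}$. This is well defined, and
\[
e(\gamma L)=e(L)-\tfrac14\la{\gamma/\overline\gamma}.
\]
At $\tau=\tau_Q$ put $e_d:=e(S_dL_Q)$. By \eqref{eq:Sd} we have $e_d=\la{\eta_d}+\frac14\la{d\im\tau}$. Define
\[
X:=e_1-e_6,\quad Y:=e_2-e_3,\quad Z:=e_1-e_2-e_3+e_6,\quad \kappa:=\tfrac12\la{9/8},\quad\kappa':=\tfrac12\la8.
\]
From \eqref{eq:t} we find that $\la v=-12Z$ and that
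\begin{align*}
\la{x_1}&=\kappa+(5X-Y), & \la{1-x_1}&=-\kappa'-6Z+3(X-Y),\\
\la{x_2}&=\kappa-(5X-Y), & \la{1-x_2}&=-\kappa'-6Z-3(X-Y),\\
\la{x_3}&=\kappa-(X-5Y), & \la{1-x_3}&=-\kappa'+6Z-3(X-Y),\\
\la{x_4}&=\kappa+(X-5Y), & \la{1-x_4}&=-\kappa'+6Z+3(X-Y).
\end{align*}
Therefore
\begin{equation}\label{eq:dxi}
\partial\xi=-48\,X\wedge Y-24\,\kappa\wedge Z.
\end{equation}

For a lattice $L\subset K$, let $w(L):=\frac1h\la{\gamma/\overline\gamma}$, where $\gamma$ generates $(L\mathcal O_K)^h$. Then $c:=e+\frac14w$ depends only on the class of $L$. For $d=2,3$ we have $w(S_dL)=w(L)+w_d$, where $w_d:=\frac1h\la{\pi_d/\overline\pi_d}$. With $c_d:=c(S_dL_Q)$ this gives
\[
X=c_1-c_6+\tfrac14(w_2+w_3),\qquad Y=c_2-c_3-\tfrac14(w_2-w_3),\qquad Z=c_1-c_2-c_3+c_6.
\]
Since $S_2$ and $S_3$ permute $\sQ_D$, the four functions $c_d$ have the same trace. In particular
\begin{equation}\label{eq:Z}
\Tr Z=0.
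\end{equation}
For the same reason $\Tr(c_6\wedge c_2)=\Tr(c_3\wedge c_1)$ and $\Tr(c_6\wedge c_3)=\Tr(c_2\wedge c_1)$, so that $(c_1-c_6)\wedge(c_2-c_3)$ has trace zero. Only the constant part of $X\wedge Y$ remains, and \eqref{eq:dxi} gives
\[
\Tr\partial\xi=-6\,H(D)\,w_2\wedge w_3.
\]
The formal sum $\Tr\xi$ is Galois invariant, because $\xi$ is fixed by $W_6$. Hence $\Tr\Psi=R(\Tr\partial\xi)$, and the proposition follows from \eqref{eq:rho}.
\end{proof}

\subsection{Reduction modulo $\ell$}
The scheme $\mathcal Y:=\Spec\Z_\ell[t,1/t(t+8)(t+9)]$ is the fine moduli scheme $Y_1(6)$, so it carries a universal elliptic curve. In the rest of this section, a \emph{CM point} is a point whose curve has complex multiplication by an order of discriminant prime to $\ell$. We call it split or inert according to the behavior of $\ell$ in that order. The set of CM points of each type is stable under the $W_d$. A CM point $x$ is defined over a field unramified at $\ell$ and has integral $j$-invariant, so $x\in\mathcal Y(W)$. We denote its reduction by $\tilde x$.

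Let $\Sigma\subset\mathcal Y(\overline\F_\ell)$ be the set of supersingular points. For $\ell=5,7,13$, the only supersingular $j$-invariant is $0$, $1728$, $5$ respectively. Substituting in \eqref{eq:j} shows that $v(\Sigma)$ is the set of roots of
\begin{equation}\label{eq:sspoly}
v^2-1,\qquad (v-1)(v^2+1),\qquad (v-1)(v^2+5v+1)(v^4+v^3-2v^2+v+1)
\end{equation}
respectively.

\begin{lemma}\label{lem:ss}
Suppose that $\leg{-D}\ell=-1$. Then $\Tr f_1\equiv0\pmod\ell$, and for every odd function $s:\Sigma\to\overline\F_\ell$ we have $\sum_{Q\in\sQ_D}s(\tilde\tau_Q)=0$.
\end{lemma}

\begin{proof}
All of the points $\tilde\tau_Q$ lie in $\Sigma$. By \eqref{eq:sspoly}, the function
\[
f_1,\qquad f_2,\qquad f_4+6f_3+3f_2-f_1
\]
(for $\ell=5,7,13$ respectively) vanishes on $\Sigma$. By Lemma~\ref{lem:fi} its trace is $\Tr f_1$ times $1$, $25$, $25117$, and in each case this factor is prime to $\ell$. So $\Tr f_i\equiv0\pmod\ell$ for $i\leq4$.

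An odd function on $\Sigma$ is a function of $v$ which changes sign under $v\mapsto v^{-1}$. There are at most three pairs $\{v,v^{-1}\}$ with $v\neq\pm1$ in $v(\Sigma)$. So such a function is $f_1$ times a polynomial of degree at most $2$ in $v+v^{-1}$, and is therefore a combination of $f_1,f_2,f_3$.
\end{proof}

Let $\mathcal H$ be the first de Rham cohomology of the universal curve, with its Gauss--Manin connection $\nabla$. Choose a basis $\omega$ of the Hodge bundle, and use it to regard modular forms as functions on $\mathcal Y$. Let $E_2^*:=E_2-3/(\pi\im\tau)$. By \cite[Appendices 1 and 2]{Ka1} and \cite[Chapters I and IV]{Ka2}, we can complete $\omega$ to a basis $\omega,\nu$ of $\mathcal H$ with the following two properties.
\begin{enumerate}[(a)]
\item At a CM point $x$, the eigenlines of the endomorphisms are spanned by $\omega$ and $\nu+E_2^*(x)\omega$.
\item On the Tate curve, with the lift of Frobenius $q\mapsto q^\ell$, the Frobenius map preserves the lines spanned by $\omega$ and $\nu+E_2(q)\omega$.
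\end{enumerate}
Write $\delta(x):=\delta(t(x))$. The next lemma relates $E_2^*(x)$ to $\delta(x)$. The computation is of the kind used in Buium's theory of differential modular forms \cite{Bui}.

\begin{lemma}\label{lem:crys}
There are regular functions $A_0,A_1,B_0,B_1$ on $\mathcal Y_{\F_\ell}$ with the following properties. The zeros of $A_1$ are simple and form the set $\Sigma$, on which $A_0$ does not vanish. At a CM point $x$ we have $E_2^*(x)\in W$, and modulo $\ell$ (with the functions evaluated at $\tilde x$) we have
\begin{align}
\delta(x)=-A_0/A_1,\qquad E_2^*(x)&=B_1/A_1&&\text{if $x$ is split,}\label{eq:split}\\
E_2^*(x)&=(B_0+B_1\delta(x))/A_0&&\text{if $x$ is inert.}\label{eq:inert}
\end{align}
The $q$-expansions of $-A_0/A_1$ and $B_1/A_1$ are $(t(q^\ell)-t(q)^\ell)/\ell$ and $E_2(q)$ modulo $\ell$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the lift of Frobenius $t\mapsto t^\ell$ on the $\ell$-adic completion of $\mathcal Y$, and let $F:\varphi^*\mathcal H\to\mathcal H$ be the associated Frobenius map. By the Kodaira--Spencer isomorphism, $\omega$ and $\omega':=\nabla_{d/dt}\,\omega$ form a basis of $\mathcal H$. The element $F(\varphi^*\omega)$ is divisible by $\ell$. Define the four functions by
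\[
\ell^{-1}F(\varphi^*\omega)\equiv B_0\omega+A_0\nu,\qquad F(\varphi^*\omega')\equiv B_1\omega+A_1\nu\pmod\ell.
\]
Since $\det F$ is $\ell$ times a unit, $A_1B_0-A_0B_1$ is a unit. Up to a unit $A_1$ is the Hasse invariant, whose zeros are simple by Igusa's theorem. This gives the first claims.

Let $x\in\mathcal Y(W)$. The crystalline Frobenius $\mathbf F$ of the fiber $\mathcal H_x$ is obtained by parallel transport from the point with coordinate $t(x)^\sigma$ to the point with coordinate $t(x)^\ell$, followed by $F$. Modulo $\ell^2$ the transport sends $\omega$ to $\omega+\ell\,\delta(x)\omega'$. So
\begin{equation}\label{eq:Fomega}
\ell^{-1}\mathbf F\omega\equiv(B_0+B_1\delta(x))\,\omega+(A_0+A_1\delta(x))\,\nu\pmod\ell,
\end{equation}
and the image of $\mathbf F$ modulo $\ell$ is spanned by $B_1\omega+A_1\nu$.

Now let $x$ be a CM point. A generator of the order acts on $\mathcal H_x$ with eigenvalues which are distinct modulo $\ell$. So the two eigenlines span $\mathcal H_x$, and $E_2^*(x)\in W$ by (a). The map $\mathbf F$ is $\sigma$-linear and commutes with the endomorphisms. If $x$ is split, then $\sigma$ fixes the eigenvalues and $\mathbf F$ preserves both lines. This gives $A_0+A_1\delta(x)=0$ and shows that $B_1\omega+A_1\nu$ is proportional to $\nu+E_2^*(x)\omega$, which is \eqref{eq:split}. If $x$ is inert, then $\mathbf F$ interchanges the lines. In this case $A_1=0$, and \eqref{eq:inert} follows from \eqref{eq:Fomega}.

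The computation leading to \eqref{eq:Fomega} applies equally to the Tate curve over the $\ell$-adic completion of $W((q))$, with $q\mapsto q^\ell$ extending $\sigma$. By (b), the argument of the split case gives the last statement.
\end{proof}

We say that a function from CM points to $\overline\F_\ell$ is \emph{of first order} if it is given in the form
\[
\phi=\phi_0+\phi_1E_2^*+\phi_2\delta,
\]
where the $\phi_i$ are regular functions on $\mathcal Y_{\overline\F_\ell}$. To such an expression we attach the rational function
\[
\phi^\ord:=\phi_0+(\phi_1B_1-\phi_2A_0)/A_1.
\]
Away from the cusps its poles are simple and lie in $\Sigma$. By \eqref{eq:split} we have $\phi(x)=\phi^\ord(\tilde x)$ at split points. Every ordinary point is the reduction of a split CM point, so $\phi^\ord$ is odd whenever $\phi$ is odd.

If $u$ is a unit on $\mathcal Y$, then $\lambda(u)$ is of first order, since modulo $\ell$ we have
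\[
\lambda(u)=\frac{u(t^\ell)-u(t)^\ell}{\ell\,u(t)^\ell}+\frac{u'(t)^\ell}{u(t)^\ell}\,\delta.
\]
By Lemma~\ref{lem:crys}, the $q$-expansion of $\lambda(u)^\ord$ is $\ell^{-1}\log\big(u(q^\ell)/u(q)^\ell\big)$. This is a power series whose constant term is the value of $\lambda$ at the leading coefficient of $u$.

We use four odd functions of first order. The first two have $\phi_2=0$ and the last two have $\phi_1=0$.
\begin{enumerate}[(1)]
\item The reduction of $g=f_1+\big(q\frac d{dq}\Phi+\frac16E_2\Phi\big)-\frac16E_2^*\Phi$. Here the expression in parentheses is a modular function, and
\[
g^\ord=f_1+q\tfrac d{dq}\Phi=12+O(q).
\]
\item The reduction of $u_1:=\sum_{d\mid6}\mu(d)J(d\tau)$, where $J:=E_4(E_2^*E_6-E_4^2)/\eta^{24}$. This is of first order because $dE_2^*(d\tau)-E_2^*(\tau)$ is a holomorphic form. By \eqref{eq:old} we have $\Tr u_1=0$, and
\[
u_1^\ord=-1008\,(330q+26070q^2+\cdots).
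\]
\item The function $u_2:=\lambda(v)$. By \eqref{eq:Z}, the product of the numbers $v(\tau_Q)$ is a root of unity, so $\Tr u_2=0$. We have
\[
u_2^\ord=-12q-6q^2+\cdots.
\]
\item The reduction $\psi$ of $\ell^{-2}\Psi^\sigma$. Each $x_i$ and $1-x_i$ is a unit on $\mathcal Y$, so Lemma~\ref{lem:besser} applies to each term of
\[
\Psi=\sD(x_1)+\sD(x_2)+\sD(1-x_3)-\sD(x_4).
\]
At the cusp $\infty$ the four arguments take the values $\infty$, $0$, $0$, $9/8$. So the first three terms contribute $O(q)$ to $\psi^\ord$, and the last has constant term $-\ell^{-2}\sD(9/8)$. Since $\partial[9/8]=6\cdot(2\wedge3)$, we find that
\[
\psi^\ord=-6r+O(q).
\]
\end{enumerate}

\begin{lemma}\label{lem:span}
There are constants $a_1,a_2\in\overline\F_\ell$ such that
\[
(g-a_1u_1)^\ord=\left(-\tfrac2r\psi+a_2u_2\right)^\ord.
\]
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the space of odd rational functions on $X_0(6)$ over $\overline\F_\ell$ whose poles are simple and lie in $\Sigma$. The four functions $\phi^\ord$ above are odd and regular at $\infty$. So they are regular at every cusp, and they lie in $\mathcal U$.

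An element of $\mathcal U$ is a rational function of $v$ which changes sign under $v\mapsto v^{-1}$. Its poles are simple and lie in $v(\Sigma)$. It has no pole at a branch point of $t\mapsto v$, that is, at a root of $v^2-34v+1$; for $\ell=13$ this excludes the factor $v^2+5v+1$ in \eqref{eq:sspoly}. An element with no poles is zero. So $\dim\mathcal U$ is at most the number of orbits of $v\mapsto v^{-1}$ on the remaining roots, which is $2$, $2$, $3$ for $\ell=5,7,13$.

Since $g^\ord(\infty)=12\neq0$, the subspace of functions which vanish at $\infty$ has dimension at most $1$, $1$, $2$. Now $u_2^\ord\neq0$, and for $\ell=13$ the function $u_1^\ord=4q+4q^2+\cdots$ is not a multiple of $u_2^\ord$. So in each case the subspace is spanned by $u_1^\ord$ and $u_2^\ord$. It contains $g^\ord+\frac2r\psi^\ord$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
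Suppose that $\ell\nmid D$. By Lemma~\ref{lem:besser} we have $\Tr\Psi\in\ell^2W$. With Proposition~\ref{prop:trace} and \eqref{eq:r}, this shows that $H(D)\rho(D)\in\Z_\ell$ and that $\Tr\psi\equiv-6rH(D)\rho(D)$. Put
\[
\phi:=g-a_1u_1=\phi_0+\phi_1E_2^*,\qquad \phi':=-\tfrac2r\psi+a_2u_2=\phi_0'+\phi_2'\delta.
\]
By \eqref{eq:known} we have
\[
\Tr\phi\equiv12\spt(n),\qquad\Tr\phi'\equiv12H(D)\rho(D)\pmod\ell.
\]
If $\leg{-D}\ell=1$, then $\phi$ and $\phi'$ agree at each $\tau_Q$ by Lemma~\ref{lem:span}, and we are done.

Suppose that $\leg{-D}\ell=-1$. Comparing poles in Lemma~\ref{lem:span} shows that $\phi_1B_1+\phi_2'A_0=0$ on $\Sigma$. So by \eqref{eq:inert}, at an inert point $x$ the terms in $\delta(x)$ cancel and we have
\[
(\phi+\phi')(x)=\left(\phi_0+\phi_0'+\phi_1B_0/A_0\right)(\tilde x).
\]
The left side is odd. So the right side is an odd function on the set of reductions of inert points, and we extend it by zero to an odd function on $\Sigma$. Lemma~\ref{lem:ss} now gives $\Tr\phi\equiv-\Tr\phi'$, which is the congruence for $\spt(n)$. Finally, by \eqref{eq:known} and Lemma~\ref{lem:ss},
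\[
D\,p(n)=\Tr f_1-12\spt(n)\equiv12H(D)\rho(D)\pmod\ell.
\]
\qed

\section{Proof of Theorem~\ref{thm:tate}}\label{sec:tate}

Let $\mathcal A:=\bigwedge^2\Q_{>0}^\times$. This is a free abelian group inside $\bigwedge^2(\Q^\times\otimes\Q)$, and it contains $\partial[x]=|x|\wedge|1-x|$ for each rational $x\neq0,1$. For a prime $p$, the tame symbol
\[
T_p:\mathcal A\to\F_p^\times/\{\pm1\},\qquad a\wedge b\mapsto a^{\operatorname{ord}_pb}\,b^{-\operatorname{ord}_pa}
\]
is a homomorphism which kills every $\partial[x]$. We call $\theta\in\mathcal A$ \emph{closed} if all of its tame symbols are trivial. A \emph{term} is an element $a\wedge b$ whose entries $a,b$ are positive integers. The negative of a term is again a term.

By Thue's lemma, each class in $\F_p^\times/\{\pm1\}$ is represented by a fraction $a/b$ with $1\leq a,b<\sqrt p$, which can be found by the Euclidean algorithm. We call such a fraction \emph{short}. The main step halves the number of digits of the entries while multiplying the number of terms by a constant.

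\begin{lemma}\label{lem:halve}
Let $B>4$, and let $\theta$ be a closed element which is given as a sum of $N$ terms with entries at most $B$. Using the oracle, in time polynomial in $N\log B$ we can write $\theta$ as a sum of $O(N)$ elements $\pm\partial[x]$ and $O(N)$ terms with entries at most $2\sqrt B$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Call an integer \emph{small} if it is at most $2\sqrt B$, and \emph{large} otherwise. Each $a\leq B$ is a product of at most three factors which are prime or small. Indeed, let $u$ be the largest divisor of $a$ with $u\leq\sqrt B$; if $p\mid a/u$, then $a/up<\sqrt B$. So, at the cost of a factor $9$ in $N$, we may suppose that every large entry is prime. We discard the terms $p\wedge p$.

We remove the large primes in decreasing order. Let $p$ be the largest which remains. The terms involving $p$ add up to
\[
(u_1^{\epsilon_1}\cdots u_k^{\epsilon_k})\wedge p,\qquad u_i<p,\quad \epsilon_i=\pm1,
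\]
and since the sum of all terms is closed, the product is $\pm1$ modulo $p$. Choose short fractions $s_i\equiv\pm u_i$ and $r_i\equiv\pm s_1^{\epsilon_1}\cdots s_i^{\epsilon_i}\pmod p$, with $r_0=r_k=1$. Then
\[
\prod_{i=1}^ku_i^{\epsilon_i}=\prod_{i=1}^k\left(\frac{u_i}{s_i}\right)^{\epsilon_i}\left(\frac{r_{i-1}s_i^{\epsilon_i}}{r_i}\right).
\]
Each of the $2k$ fractions in parentheses has the form $U/V$, with $0<U,V<p^{3/2}$ and $U\equiv\pm V\pmod p$. Here $U$ and $V$ are given as products of at most three factors. All of these factors are less than $\sqrt p$, except for the factor $u_i$ in the numerator of $u_i/s_i$.

If $U=V$, the fraction contributes nothing. Otherwise let $x:=\pm U/V$, with the sign chosen so that $x\equiv1\pmod p$. Then $|1-x|=pM/V$ for an integer $1\leq M<2\sqrt p$, and
\[
\frac UV\wedge p=\partial[x]-\frac UV\wedge\frac MV.
\]
The last element is a sum of at most $24$ terms, in which the only possible large entry is $u_i$.

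Thus each term involving $p$ is replaced by at most two elements $\pm\partial[x]$ and at most $48$ terms, and each new term has fewer large entries than the old one. The sum of the terms is still closed. A term has at most two large entries, so by the end of the process each of the original terms has produced at most $48^2$ terms.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $\theta$ be as in Lemma~\ref{lem:halve}. Using the oracle, in time polynomial in $N\log B$ we can write $\theta$ as an integral combination of elements $\partial[x]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:halve} repeatedly. Each round halves $\log(B/4)$, so after $\log_2\log B+O(1)$ rounds all entries are less than $5$. The number of terms never exceeds $N(\log B)^{O(1)}$. What remains is an integer multiple of $2\wedge3=\partial[-2]$.
\end{proof}

Lemma~\ref{lem:closed} cannot be applied directly to a large multiple of a term, since its cost depends on the number of terms. The next lemma allows us to use repeated doubling instead.

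\begin{lemma}\label{lem:lift}
Given a prime $p$ and $c\in\F_p^\times/\{\pm1\}$, we can find in polynomial time, using the oracle, a sum of at most $2(\log_2p)^2$ terms with entries at most $p$ whose tame symbol is $c$ at $p$ and is trivial at all other primes.
\end{lemma}

\begin{proof}
For $p\leq3$ take the empty sum. Otherwise let $a/b$ be a short fraction representing $c$. The element $a\wedge p+p\wedge b$ has symbol $c$ at $p$, and its other nontrivial symbols are at primes $p'\mid ab$. We cancel these recursively. Each $p'$ is less than $\sqrt p$ and their product is less than $p$, so $\sum(\log_2p')^2\leq\frac12(\log_2p)^2$. By induction the number of terms is at most $2+(\log_2p)^2\leq2(\log_2p)^2$.
\end{proof}

We can now prove the theorem. Let $\theta_0:=a\wedge b$ and $M:=2\prod_{p\mid ab}(p-1)$, so that $M\theta_0$ is closed. The binary expansion of $M$ gives integers
\[
k_0=1,\qquad k_{i+1}=2k_i+\epsilon_i,\qquad k_m=M,
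\]
with $\epsilon_i\in\{0,1\}$ and $m\leq\log_2M$. For $0<i<m$, use Lemma~\ref{lem:lift} at the primes dividing $ab$ to find an element $\theta_i$ with the same tame symbols as $k_i\theta_0$. Put $\theta_m:=0$. Then
\[
M\cdot(a\wedge b)=\sum_{i=0}^{m-1}2^{m-1-i}\,(2\theta_i+\epsilon_i\theta_0-\theta_{i+1}).
\]
Each element in parentheses is closed, and is a sum of $O(\log^2 2ab)$ terms with entries at most $\max(a,b)$. We apply Lemma~\ref{lem:closed} to each of them and divide by $M$.
\qed

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

If $\ell\mid D$, then $\spt(n)\equiv0\pmod\ell$ by \cite{And}. Otherwise, by Theorem~\ref{thm:formula}, we must compute $H(D)\rho(D)$ modulo $\ell$. Factor $D=D_0m^2$ with $D_0$ squarefree. Then
\[
H(D)=h\sum_{k\mid m}k\prod_{p\mid k}\left(1-\leg{-D_0}{p}\frac1p\right),
\]
and the sum is easily computed because it is multiplicative in $m$.

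Next compute $\fp_2^h$ and $\fp_3^h$ by repeated squaring, replacing the ideal by the reduced ideal in its class after each step. Each reduction multiplies the ideal by an element of $K$ with $O(\log n)$ digits, and the last reduced ideal is $\mathcal O_K$. This writes $\pm\pi_2$ and $\pm\pi_3$ as products of $O(\log n)$ such elements, with exponents of $O(\log n)$ digits. We do not multiply these products out. By bilinearity, the numerator of \eqref{eq:rho} is an explicit integral combination of $O(\log^2n)$ numbers
\[
R\left(\beta/\overline\beta\wedge\gamma/\overline\gamma\right),
\]
where $\beta,\gamma\in K^\times$ have $O(\log n)$ digits.

Such a number is unchanged when $\beta$ or $\gamma$ is multiplied by a nonzero rational, and it vanishes if any of $\beta$, $\gamma$, $\beta/\gamma$ is rational. In the remaining case we can rescale so that $\beta+\gamma=1$. By the Galois invariance of $R$ we then have
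\begin{equation}\label{eq:transfer}
R\left(\beta/\overline\beta\wedge\gamma/\overline\gamma\right)=4R(\beta\wedge\gamma)-R\left(\beta\overline\beta\wedge\gamma\overline\gamma\right)
=2\sD(\beta)+2\sD(\overline\beta)-R\left(\beta\overline\beta\wedge\gamma\overline\gamma\right).
\end{equation}
The norms $\beta\overline\beta$ and $\gamma\overline\gamma$ are positive rationals with $O(\log n)$ digits. So Theorem~\ref{thm:tate} writes the last term as a rational combination of values of $\sD$ at rational points.

In polynomial time we have now expressed $R(2\wedge3)H(D)\rho(D)$ as a rational combination of values $\sD(x)$ with $x\in K$. The denominators of the coefficients have polynomially many digits. So by Lemma~\ref{lem:evaluate} we can evaluate this combination modulo $\ell^3$ in polynomial time, and by \eqref{eq:r} this determines $H(D)\rho(D)$ modulo $\ell$.
\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

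Integers of $O(\log n)$ digits can be factored in probabilistic time $\exp(O(\sqrt{\log n\log\log n}))$ by \cite{LP}, and in quantum polynomial time by \cite{Sho}. By Theorem~\ref{thm:reduction}, it remains to compute $h$ within the same bounds. We follow \cite{HM}, except that we find generators of the class group by random sampling. This avoids any hypothesis on class group $L$-functions.

Let $-D_0$ be the discriminant of $K$, which we may suppose to be large, and let $\chi$ be the associated character. By \cite{QRH}, $L(s,\chi)\neq0$ for $\operatorname{Re}s>7/8$. We use two standard consequences (see \cite[Chapters 11--13]{MV}):
\begin{equation}\label{eq:qrh}
h\gg\frac{\sqrt{D_0}}{\log D_0},\qquad\sum_{p\leq x}\chi(p)\log p\ll x^{7/8}\log^2(D_0x).
\end{equation}
We also have the elementary bound $h\leq\sqrt{D_0}\log D_0$.

\subsection{Generators}
Choose $a\leq\sqrt{D_0}$ uniformly at random, factor it, and choose uniformly an ideal of norm $a$ if there is one. The number of such ideals is at most the number $\sigma_0(a)$ of divisors of $a$. Given a proper subgroup of the class group, there is a set $T$ of at least $h/2$ ideals of norm at most $\sqrt{D_0}$ whose classes lie outside it. By the Cauchy--Schwarz inequality and \eqref{eq:qrh}, the probability of choosing one of them is at least
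\[
\frac1{\sqrt{D_0}}\sum_{\mathfrak a\in T}\frac1{\sigma_0(N\mathfrak a)}\geq\frac{|T|^2}{\sqrt{D_0}\,\sum_{a\leq\sqrt{D_0}}\sigma_0(a)^2}\gg\frac1{\log^5D_0}.
\]
A strictly increasing chain of subgroups has at most $\log_2h$ steps. So $\lceil\log^7D_0\rceil$ trials generate the class group with probability $1-o(1)$.

Classes are represented uniquely by reduced ideals, and the group law can be computed in polynomial time. The order of such a group can be found from a set of generators in quantum polynomial time \cite{CM}. This proves the quantum statement.

\subsection{Relations}
Let $L:=\exp(\sqrt{\log D_0\log\log D_0})$. Adjoin to the generators all prime ideals above the split primes $p\leq L$, and call an ideal \emph{smooth} if it is a product of these. Let $\mathfrak g_1,\dots,\mathfrak g_N$ be the resulting list, so that $N\leq L$. Suppose that it generates the class group. Then its lattice of relations $\Lambda\subseteq\Z^N$ has index $h$.

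By \eqref{eq:qrh} there are at least $L/(3\log L)$ split primes up to $L$. Let $k$ be the largest integer with $L^k\leq\sqrt{D_0}/2$. A product of prime ideals above $k$ distinct split primes up to $L$ is the reduced ideal in its class. So the number of classes whose reduced ideal is smooth is at least
\[
\left(\frac{L}{3k\log L}\right)^k\geq\frac{\sqrt{D_0}}{2L}\,(2\log D_0)^{-k}\geq hL^{-3}.
\]

Choose $\mathbf a\in\Z^N$ uniformly with $0\leq a_i<D_0^3$, and compute the reduced ideal in the class of $\prod\mathfrak g_i^{a_i}$. If it is smooth, with exponent vector $\mathbf e$, record the relation $\mathbf a-\mathbf e\in\Lambda$. The distribution of the class is within $Nh/D_0^3\leq1/D_0$ of uniform in total variation. So a relation is recorded with probability at least $L^{-3}-1/D_0$.

Suppose that the relations recorded so far generate a proper subgroup $\Lambda'$ of $\Lambda$. Since $h\Z^N\subseteq\Lambda$, there is a vector $\mathbf b\in\Lambda\setminus\Lambda'$ with entries in $[0,h]$. Replacing $\mathbf a$ by $\mathbf a+\mathbf b$ changes its distribution by at most $1/D_0$ and does not change the reduced ideal. At most one of $\mathbf a-\mathbf e$ and $\mathbf a+\mathbf b-\mathbf e$ lies in $\Lambda'$. So each trial enlarges $\Lambda'$ with probability at least $\frac12(L^{-3}-2/D_0)$.

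Each enlargement either raises the rank of $\Lambda'$ or at least halves its covolume, and the covolume lies between $1$ and $(D_0^3\sqrt N)^N$. So there are $O(N^2\log D_0)$ enlargements in all, and after $L^{O(1)}$ trials we have $\Lambda'=\Lambda$ with probability $1-o(1)$. The Hermite normal form of the recorded relations then gives $h$, in total time $L^{O(1)}$.
\qed

\end{document}
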